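\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Pro}{\mathcal{P}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill$\square$\vspace{2ex}}

\begin{document}

\title{Kaehler submanifolds of hyperbolic space\\ in low codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\colon M^{2n}\to\Hy^{2n+p}$, $p\leq n-1$, be an isometric immersion of a Kaehler manifold into real hyperbolic space. With no further assumption, we prove that either $f$ is part of a product of a hyperbolic plane and round spheres or, locally on an open dense subset, $f$ factors through the umbilical inclusion of $M^{2n}$ into $\R\times_{e^t}M^{2n}$. A parallel result holds for conformal immersions into Euclidean space. We also describe the case $p=3$, rule out Einstein metrics with nonzero scalar curvature, and show that for $p\geq 4$ the immersion need not factor through a flat manifold.
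\end{abstract}

In what follows $M^{2n}$ is a connected Kaehler manifold of complex dimension $n\geq2$ and all maps are $C^\infty$. An isometric immersion of $M^{2n}$ into Euclidean space is called a \emph{real Kaehler submanifold}. Our subject is the isometric immersions $f\colon M^{2n}\to\Hy^{2n+p}$ with $p\leq n-1$, where $\Hy^m$ is the hyperboloid of curvature $-1$ in Lorentzian space $\Les^{m+1}$. We say that a statement holds \emph{locally on an open dense subset} if every point of some open dense subset of $M^{2n}$ has a neighborhood $U$ where it holds.

The corresponding problem for the sphere was solved by Florit, Hui and Zheng \cite{FHZ}: the codimension must be $n-1$ and the submanifold is part of a product of round two-spheres. Hyperbolic space is much richer. Every real Kaehler submanifold can be placed in a horosphere, and the horosphere can then be bent in higher codimension. Hypersurfaces were treated by Ryan \cite{Ry}. Dajczer and Vlachos \cite{DV} settled the case $p=2$, $n\geq4$, where a submanifold without flat points lies in a horosphere. Chion and Dajczer \cite{ChD} used a positivity condition on the curvature to characterize, for $c=-1$, the products
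$$
\Pro_c=\Hy^2_{\varrho_1}\times\Sf^2_{\varrho_2}\times\cdots\times\Sf^2_{\varrho_n}\subset\Les^3\times\R^3\times\cdots\times\R^3,\qquad -\varrho_1^2+\varrho_2^2+\cdots+\varrho_n^2=c,
$$
where the subscripts are radii. They also singled out as a wide open problem the local classification for $2\leq p\leq n-1$ under intrinsic assumptions only.

We answer this problem by a composition theorem that covers the whole range and needs no assumption. Consider the warped product $\R\times_{e^t}M^{2n}$, with metric $dt^2+e^{2t}\<\,,\,\>$. The slice $t=0$ is an umbilical copy of $M^{2n}$. If $M^{2n}=\C^n$, this is a horosphere in $\Hy^{2n+1}$. Any isometric immersion into $\Hy^{2n+p}$ of a neighborhood of the slice restricts to a Kaehler submanifold. Our main result is that, apart from the products, there are no others.

\begin{theorem}\label{main}
Let $f\colon M^{2n}\to\Hy^{2n+p}$, $p\leq n-1$, be an isometric immersion. Then one of the following holds:
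\begin{itemize}
\item[(i)] $p=n-1$ and $f(M)$ is congruent to an open subset of a product $\Pro_{-1}$.
\item[(ii)] Locally on an open dense subset there is an isometric immersion
$$
\hat f\colon(-\epsilon,\epsilon)\times_{e^t}U\to\Hy^{2n+p}\quad\mbox{with}\quad\hat f(0,x)=f(x).
$$
\end{itemize}
\end{theorem}

The statement fails for $p=n$; see Remarks \ref{remarks}. Its model is the composition theorem of Dajczer and Tojeiro \cite{DT} for submanifolds of constant curvature, which grew out of work of O'Neill \cite{ON}.

Conformal immersions of Kaehler manifolds into Euclidean space were described in codimensions one and two by de Carvalho, Chion and Dajczer \cite{CCD2}. Al\'{\i}as, Chion and Dajczer \cite{ACD} studied higher codimension by means of curvature conditions. Note that $\Pro_0$ lies in the light cone of $\Les^{3n}$, and so determines a conformal submanifold of $\Sf^{3n-2}$.

\begin{theorem}\label{conformal}
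Let $f\colon M^{2n}\to\R^{2n+p}$, $p\leq n-2$, be a conformal immersion. Then one of the following holds:
\begin{itemize}
\item[(i)] $p=n-2$ and $f(M)$ is conformally congruent to an open subset of the submanifold determined by a product $\Pro_0$.
\item[(ii)] Locally on an open dense subset there is a conformal immersion of a Riemannian product, $\hat f\colon U\times(-\epsilon,\epsilon)\to\R^{2n+p}\times\R$, with $\hat f(x,0)=(f(x),0)$. For $\rho>0$ it is an isometric immersion of the metric $\rho^{-2}(\<\,,\,\>+d\rho^2)$ into the half-space model of $\Hy^{2n+p+1}$.
\end{itemize}
\end{theorem}

In case (ii) of Theorem \ref{main}, the proof shows that at each point exactly one horosphere has second order contact with $f$, and that these horospheres depend on $r\leq p-1$ parameters. If $r\leq1$, then $f$ comes from a real Kaehler submanifold, and this leads to the next result. Recall from \cite{CD} that the \emph{$s$-nullity} $\nu_s(x)$ is the largest dimension of the kernel of the projection of the second fundamental form onto an $s$-dimensional normal subspace at $x$.

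\begin{theorem}\label{low}
Let $f$ be as in Theorem \ref{main}, but not as in case (i). Then, locally on an open dense subset, the following hold:
\begin{itemize}
\item[(a)] If $\nu_s<2n-s$ everywhere for $1\leq s\leq p-1$, then $f(U)$ lies in a horosphere.
\item[(b)] If $p=3$ and $M^{2n}$ has no flat points, then either $f(U)$ lies in a horosphere or $f|_U=h\circ f_0$, where $f_0\colon U\to O\subset\R^{2n+1}$ is a real Kaehler hypersurface, $O$ is open and $h\colon O\to\Hy^{2n+3}$ is an isometric immersion.
\end{itemize}
\end{theorem}

Our method also gives a sharp result under a purely intrinsic assumption. It extends to the present setting the nonexistence theorems of Umehara \cite{Um} for holomorphic and Di Scala \cite{DS} for minimal Euclidean submanifolds.

\begin{theorem}\label{einstein}
If $M^{2n}$ is Einstein with nonzero scalar curvature, then it has no isometric immersion into $\Hy^{2n+p}$ with $p\leq n-1$ and no conformal immersion into $\R^{2n+p}$ with $p\leq n-2$.
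\end{theorem}

Theorem \ref{main} is a classification only in the sense of a composition theorem. We do not list the possible maps $\hat f$, which already encode all real Kaehler submanifolds of codimension $p-1$, and we give no parametrization when $r\geq2$. One might hope that $f$ always factors through a flat manifold, as in Theorem \ref{low}. The last section shows that this is false for every $p\geq4$.

Our starting point is the idea used by de Carvalho, Chion and Dajczer \cite{CCD1} to prove minimality and holomorphicity. The $(1,1)$-part of the second fundamental form is a flat bilinear form, and its Hermitian symmetry allows one to estimate its kernel in any codimension. Lorentzian versions of this pointwise argument appear in \cite{ChD} and \cite{DV}. What is new here is the integration. The relevant distribution need not be integrable, but its $(1,0)$ and $(0,1)$ parts are separately involutive. Treating $z$ and $\bar z$ as independent variables, as Calabi \cite{Ca} did, we obtain a formal extension of $f$ by completing a parallelogram. Hilbert's basis theorem then turns it into a smooth one.

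\section{The proofs}

Both problems lead to an isometric immersion
$$
F\colon M^{2n}\to\Les^{2n+q},\qquad q\leq n,\qquad\<F,F\>=c.
$$
In the hyperbolic case $F=f$, $c=-1$ and $q=p+1$. For the conformal case, write $\Les^{m+2}=\R^m\oplus{\rm span}\{v_0,v_1\}$ with $v_0,v_1$ null and $\<v_0,v_1\>=1$, and set $\Psi(y)=v_0+y-\frac12|y|^2v_1$. If the metric of $M^{2n}$ is $\mu^2|df|^2$ with $\mu>0$, then $F=\mu\,\Psi\circ f$ is isometric, $c=0$ and $q=p+2$. Conversely, any isometric immersion into the light cone with $\mu=\<F,v_1\>>0$ has this form.

Let $\a$ be the second fundamental form of $F$. The position vector is normal and
\begin{equation}\label{position}
\<\a(X,Y),F\>=-\<X,Y\>.
\end{equation}
We extend all tensors complex multilinearly, and let $V$ denote the space of tangent vectors of type $(1,0)$. Since $R(X,Y)=0$ for $X,Y\in V$, the Gauss equation gives
\begin{equation}\label{gauss}
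\<\a(X,Z),\a(Y,W)\>=\<\a(Y,Z),\a(X,W)\>
\end{equation}
for $X,Y\in V$ and arbitrary $Z,W$. In particular, the restriction $\gamma$ of $\a$ to $V\times\bar V$ is \emph{flat}, that is,
$$
\<\gamma(X,\bar Z),\gamma(Y,\bar W)\>=\<\gamma(Y,\bar Z),\gamma(X,\bar W)\>.
$$
This is the complex form of the flat bilinear form $\beta^\gamma$ of \cite{CCD1}. The next lemma is close to results in \cite{ChD} and \cite{DV}; we give a short independent proof.

\begin{lemma}\label{algebra}
Let $V$ be a complex vector space of dimension $n$ with a positive definite Hermitian product $\<X,\bar Y\>$, and let $N$ be a Lorentzian vector space of dimension $q\leq n$. Let $\gamma\colon V\times\bar V\to N\otimes\C$ be a flat bilinear form with $\overline{\gamma(X,\bar Y)}=\gamma(Y,\bar X)$. Assume that $\<\gamma(X,\bar Y),F\>=-\<X,\bar Y\>$ for some $F\in N$. Then exactly one of the following holds:
\begin{itemize}
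\item[(a)] $q=n$, and there are a unitary basis $\{X_j\}$ of $V$ and an orthogonal basis $\{\eta_j\}$ of $N$ such that $\gamma(X_i,\bar X_j)=\delta_{ij}\eta_j$.
\item[(b)] There is a unique null vector $\xi\in N$ with $\<\xi,F\>=1$ and $\<\gamma,\xi\>=0$. Moreover,
$$
D=\{Z\in V:\gamma(Z,\bar Y)=-\<Z,\bar Y\>\xi\;\mbox{ for all }Y\in V\}
$$
has dimension at least $n-q+2\geq2$.
\end{itemize}
\end{lemma}

\proof The two cases clearly exclude each other. Set $B_X=\gamma(X,\cdot\,)$ and choose $X$ such that $B_X$ has maximal rank. Let $\K=\{Z\in V:B_X\bar Z=0\}$ and $d=\dim\K$, and let $\U$ be the span of $\gamma(V,\bar\K)$. We use Moore's observation \cite{Mo} that
\begin{equation}\label{moore}
\U\subset B_X(\bar V)\cap B_X(\bar V)^\perp.
\end{equation}
Indeed, if $\gamma(Y,\bar Z)\notin B_X(\bar V)$ with $Z\in\K$, then $B_{X+tY}$ has larger rank for small $t\neq0$. The orthogonality follows from flatness.

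Suppose that $d>0$. The real vectors $\gamma(Z,\bar Z)$, $Z\in\K$, span an isotropic subspace of $N$, which has dimension at most one. Pairing with $F$ gives a null vector $\xi\in\U$ such that $\<\xi,F\>=1$ and $\gamma(Z,\bar Z)=-\<Z,\bar Z\>\xi$ on $\K$. For $Y\in V$ and $Z\in\K$, flatness yields
\begin{equation}\label{norm}
\<\gamma(Y,\bar Z),\overline{\gamma(Y,\bar Z)}\>=-\<Z,\bar Z\>\<\xi,\gamma(Y,\bar Y)\>.
\end{equation}
If $\<\xi,\gamma(Y,\bar Y)\>\neq0$ for some $Y$, then $\gamma(Y,\bar Z)\notin\C\xi$ for $0\neq Z\in\K$, and hence $\dim\U\geq d+1$. Then \eqref{moore} gives $n-d\leq q-d-1$, a contradiction. Thus $\<\gamma,\xi\>=0$.

The inner product is positive semidefinite on $\xi^\perp$ with kernel $\R\xi$. Hence \eqref{norm} implies $\gamma(V,\bar\K)\subset\C\xi$, and pairing with $F$ gives $\K\subset D$. Any other null vector orthogonal to the values of $\gamma$ is orthogonal to $\xi$, and thus proportional to it. So $\xi$ and $D$ do not depend on $X$. Since the admissible vectors $X$ are dense, we may take $X$ not orthogonal to $D$. As $\K$ is orthogonal to $X$ and $B_X(\bar V)\perp\xi$, we obtain $\dim D\geq d+1\geq n-q+2$.

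Suppose now that $d=0$. Then $q=n$ and $B_X$ is bijective. Flatness says that the endomorphisms $S_Y=B_YB_X^{-1}$ of $N\otimes\C$ are self-adjoint and commute. For $\eta\in N$, define a Hermitian endomorphism of $V$ by $\<H_\eta Y,\bar Z\>=\<\gamma(Y,\bar Z),\eta\>$. The map $LY=-S_YF$ satisfies $\<B_X\bar Z,LY\>=\<Y,\bar Z\>$. Hence $L$ is bijective and $LH_\eta Y=S_Y\eta$. Writing $\eta=LY'$, we get $LH_\eta=S_{Y'}L$. Therefore the $H_\eta$ commute, and there is a unitary basis with $\gamma(X_i,\bar X_j)=\delta_{ij}\eta_j$. The $\eta_j$ span $N$, and they are orthogonal by flatness.\qed

\begin{proposition}\label{dichotomy}
Either $q=n$ and $F(M)$ is an open subset of a product $\Pro_c$ up to a linear isometry, or case (b) of Lemma \ref{algebra} holds at every point. In the latter situation $\<\a,\xi\>=0$.
\end{proposition}

\proof At a point where (b) holds, let $X,Z\in V$ and choose a unit vector $Y\in D$ orthogonal to $X$. Then \eqref{gauss} with $W=\bar Y$ gives $\<\a(X,Z),\xi\>=0$. Thus $\<\a,\xi\>=0$.

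Case (a) holds precisely where the values of $\gamma$ span the complexified normal space, which is an open condition. Let $O$ be a connected component of this set. From \eqref{gauss} with $X=X_i$, $Y=X_j$ and $W=\bar X_j$, $j\neq i$, we get $\a(X_i,Z)\in\C\eta_i$ for $Z\in V$. Hence $\a(X_i,Z)=0$ by \eqref{position}. So the tangent space splits orthogonally into planes $E_j$, and
$$
\a(X,Y)=\sum_j\<X^j,Y^j\>\eta_j,
$$
where $X^j$ is the $E_j$-component of $X$. The $\eta_j$ being distinct, the $E_j$ and $\eta_j$ are locally smooth.

For a unit vector field $Y\in E_i$, the Codazzi equation gives
$$
\nabla^\perp_X\eta_i=0\;\mbox{ if }X\in E_i,\qquad\nabla^\perp_X\eta_i=\<\nabla_YY,X\>(\eta_i-\eta_j)\;\mbox{ if }X\in E_j,\;j\neq i.
$$
Differentiating $\<\eta_i,\eta_j\>=0$ along $X\in E_j$ shows that $\<\nabla_YY,X\>=0$. Thus each $\eta_j$ is parallel. The maps $F^j=-\eta_j/\<\eta_j,\eta_j\>$ have constant nonzero square length, and they satisfy $F=\sum_jF^j$ and $dF^j(X)=F_*X^j$.

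The space $L_j=F_*E_j\oplus\R\eta_j$ is spanned by $F^j$ and its derivatives, so it is constant along $E_i$ for $i\neq j$. Being the orthogonal complement of the other $L_i$, it is constant along $E_j$ as well. Exactly one $\eta_j$ is timelike, and hence $F(O)$ lies in a fixed product $\Pro_c$. By continuity, $\a$ is the second fundamental form of this product on the closure of $O$, and so (a) holds there. Thus $O=M^{2n}$.\qed

For the rest of this section we assume the second alternative. Let $\Pi$ be the real span of the vectors $\gamma(Y,\bar Y)$. Its radical is $\R\xi$, so $\xi$ is smooth wherever $\dim\Pi$ is locally constant. We work on an open dense subset $M_0$ where $\dim\Pi$, $\dim D$ and the rank $r$ of $\xi\colon M_0\to\Les^{2n+q}$ are locally constant.

Since $\<\a,\xi\>=0$, the image $P$ of $d\xi$ is normal to $F$. It is also orthogonal to $\xi$ and $F$. Hence $P$ is spacelike and $r\leq q-2$. Locally
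$$
\xi=\zeta\circ\pi,
$$
where $\pi$ is a submersion onto an open set $B\subset\R^r$ and $\zeta$ is a spacelike immersion of $B$ into the light cone.

In holomorphic coordinates we write $F_i=\partial_iF$, $F_{\bar j}=\partial_{\bar j}F$, and so on. The mixed Christoffel symbols of a Kaehler metric vanish, and therefore $X(F_{\bar j})=\gamma(X,\partial_{\bar j})$ for $X\in V$.

\begin{lemma}\label{involutive}
The distribution $D$ is involutive. Both $\xi$ and the subspace $\Pi\subset\Les^{2n+q}$ are constant along $D$ and $\bar D$.
\end{lemma}

\proof For sections $Y,Z$ of $D$, computing $[Y,Z]F_{\bar j}$ gives
$$
\gamma([Y,Z],\bar W)\equiv\<Y,\bar W\>Z\xi-\<Z,\bar W\>Y\xi\pmod{\C\xi}
$$
for all $W\in V$. Take $W=Y$ of unit length and orthogonal to $Z$. Then $Z\xi\in\C\xi$, and so $Z\xi=0$ because $\<Z\xi,F\>=0$. The same formula and \eqref{position} now give $[Y,Z]\in D$.

Next, modulo $\Pi\otimes\C$ we have
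$$
Z(F_{i\bar j})=\partial_i(ZF_{\bar j})+[Z,\partial_i]F_{\bar j}\equiv-\<Z,\partial_{\bar j}\>\partial_i\xi.
$$
Contract the index $\bar j$ with $\bar Z$. The left side becomes congruent to $Z(\gamma(\partial_i,\bar Z))$, which is a multiple of $\xi$. Hence $\partial_i\xi\in\Pi\otimes\C$, and then $Z(F_{i\bar j})\in\Pi\otimes\C$. The statements for $\bar D$ follow by conjugation.\qed

Fix $x\in M_0$ and holomorphic coordinates $z$ centered at $x$. For a smooth function $\Phi$, let $\Phi(z,w)$ denote its Taylor series at $x$, with $w$ in place of $\bar z$. We compute with formal power series and never assume convergence.

Apply the formal Frobenius theorem to $D$, with $w$ as a parameter. It gives a series $\varphi(z,w)$ with $n-\dim D$ components such that $\varphi(0,0)=0$, $\ker\partial_z\varphi(0,0)=D_x$, and every series annihilated by $D$ is a series in $\varphi$ and $w$. The series $\psi(z,w)=\bar\varphi(w,z)$ plays the same role for $\bar D$. Consider the system
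\begin{equation}\label{system}
\varphi(z,b)=\varphi(a,b),\qquad\psi(a,w)=\psi(a,b).
\end{equation}
Its linearization says that $a-z\in D_x$ and $b-w\in\bar D_x$. By the formal implicit function theorem, its general solution is given by series $a,b$ in $z$, $w$ and $\sigma\in D_x\oplus\bar D_x$. Here $(a,b)=(z,w)+\sigma$ to first order, and $(a,b)=(z,w)$ for $\sigma=0$.

\begin{lemma}\label{parallelogram}
The solutions of \eqref{system} have the following properties:
\begin{itemize}
\item[(i)] $\pi(z,b)=\pi(a,b)=\pi(a,w)$.
\item[(ii)] Every partial derivative with respect to $\sigma$ of
$$
y=F(z,b)+F(a,w)-F(a,b)
$$
is a multiple of $\xi(a,b)$.
\item[(iii)] $\<F_i(z,b),F_{\bar j}(a,w)\>=g_{i\bar j}(z,w)$, where $g_{i\bar j}=\<\partial_i,\partial_{\bar j}\>$.
\end{itemize}
\end{lemma}

\proof A series annihilated by $D$ has the same value at $(z,b)$ and $(a,b)$. A series annihilated by $\bar D$ has the same value at $(a,w)$ and $(a,b)$. Thus (i) follows from Lemma \ref{involutive}.

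The vector function $F_{\bar j}-\<F_{\bar j},F(x)\>\<\xi,F(x)\>^{-1}\xi$ is annihilated by $D$. Hence $F_{\bar j}(z,b)-F_{\bar j}(a,b)$ is a multiple of $\xi(a,b)$, and likewise so is $F_i(a,w)-F_i(a,b)$. If a dot denotes a derivative with respect to $\sigma$, then
$$
\dot y=\sum_j(F_{\bar j}(z,b)-F_{\bar j}(a,b))\dot b_j+\sum_i(F_i(a,w)-F_i(a,b))\dot a_i,
$$
which proves (ii).

Let $Q$ be the orthogonal projection onto $\Pi$ for an auxiliary Euclidean inner product. By Lemma \ref{involutive}, $Q(z,b)=Q(a,w)$. The image of $Q$ contains the $F_{i\bar j}$ and is normal to $F$. Therefore
$$
\<F_{i\bar l}(z,b),F_{\bar j}(a,w)\>=0=\<F_i(z,b),F_{l\bar j}(a,w)\>.
$$
So the left side of (iii) does not depend on $\sigma$, and we may evaluate it at $\sigma=0$.\qed

The next lemma allows us to pass from formal to smooth solutions.

\begin{lemma}\label{noether}
Let $B\subset\R^r$ be open, and let $\mathcal R$ be the ring of polynomials in $y\in\R^m$ with coefficients in $C^\infty(B)$. Let $\Y$ be a vector field on $B\times\R^m$ with coefficients in $\mathcal R$, and let $e$ be a finite list of elements of $\mathcal R$. Then, locally over an open dense subset of $B$, there is $k$ such that the entries of $\Y^{k+1}e$ are linear combinations, with smooth coefficients, of the entries of $e,\Y e,\ldots,\Y^ke$.
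\end{lemma}

\proof Fix $k$ and $l$. At $u\in B$, the existence of such a combination with polynomial coefficients of degree at most $l$ is the solvability of a finite linear system that depends smoothly on $u$. The ranks of its matrix and of its augmented matrix are locally constant on an open dense set $B_{k,l}$. By Baire's theorem, $\bigcap B_{k,l}$ is dense.

Let $u_0$ be a point of the intersection. Since $\R[y]$ is Noetherian, the system is solvable at $u_0$ for some $k$ and $l$. The two ranks then agree and are constant near $u_0$, so the system has a smooth solution there.\qed

\begin{proposition}\label{family}
Locally on an open dense subset there is a smooth family of isometric immersions $F_s\colon U\to\Les^{2n+q}$, $|s|<\epsilon$, with $F_0=F$ and $\<F_s,F_s\>=c+2s$, such that $\xi_s=\partial F_s/\partial s$ is a null normal vector field of $F_s$.
\end{proposition}

\proof If $r=0$, take $F_s=F+s\xi$. Assume $r\geq1$, and denote by subscripts the derivatives of $\zeta$ with respect to the coordinates $u$ of $B$. The metric of $\zeta$ is $G_{kl}=\<\zeta_k,\zeta_l\>=-\<\zeta,\zeta_{kl}\>$. On $B\times\Les^{2n+q}$ define
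$$
e_0=\<y,\zeta\>-1,\qquad e_k=\<y,\zeta_k\>,\qquad e_{kl}=\<y,\zeta_{kl}\>,\qquad C_{klm}=\<y,\zeta_{klm}\>.
$$
Let $e$ be the list of the functions $e_0,e_k,e_{kl}$. Differentiate $\<F,\zeta\circ\pi\>=1$ twice, using that $\pi$ is a submersion and that $\zeta$ and the $\zeta_k$ are normal to $F$. This gives $e=0$ on the image of $(\pi,F)$. We view $C$ as the linear map $T\mapsto\sum_mC_{klm}T_m$ from $\R^r$ to the symmetric matrices.

Fix $x$ and a unit vector $Z\in D_x$. In Lemma \ref{parallelogram}, set $z=w=0$ and $\sigma=\tau(Z,\bar Z)$. We obtain a formal curve
$$
u(\tau)=\pi(a,b),\qquad y(\tau)=F(0,b)+F(a,0)-F(a,b).
$$
The functions $e$ are affine in $y$, so they vanish on this curve by part (i) of that lemma. Moreover,
$$
y(\tau)=F(x)-\tau^2\gamma(Z,\bar Z)+O(\tau^3)=F(x)+\tau^2\xi(x)+O(\tau^3).
$$
By part (ii), $y'=\lambda\zeta(u)$ with $\lambda=2\tau+O(\tau^2)$. Differentiating $e_{kl}=0$ along the curve gives
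\begin{equation}\label{curve}
C(u')=\lambda G.
\end{equation}
Since $u'(0)=0$, the real part $T$ of $u''(0)/2$ satisfies
\begin{equation}\label{unit}
C(T)=G\quad\mbox{at }(\pi(x),F(x)).
\end{equation}
It follows that $C$ is injective at this point. Indeed, if $C(T')=0$, then the total symmetry of $C$ gives $G(T',\cdot\,)=C(T,T',\cdot\,)=0$.

On the open set where $\delta=\det(C^tC)\neq0$, define
$$
T=(C^tC)^{-1}C^tG,\qquad\X=\sum_kT_k\frac{\partial}{\partial u_k}+\zeta(u)\cdot\frac{\partial}{\partial y}.
$$
By \eqref{curve}, our formal curve satisfies $(u',y')=\lambda\X$. As $\lambda\neq0$ and $\C[[\tau]]$ is a domain, if the Taylor series of a function $\Phi$ vanishes on the curve, then so does that of $\X\Phi$. Set $\Y=\delta\X$, which has coefficients polynomial in $y$. Then all the $\Y^ke$ vanish on the curve. Since $x$ is arbitrary, they vanish on the image of $(\pi,F)$.

By Lemma \ref{noether}, locally over an open dense subset of $B$ some list $\Phi=(e,\Y e,\ldots,\Y^ke)$ satisfies $\X\Phi=A\Phi$ for a smooth matrix $A$. The preimage of this subset under $\pi$ is open and dense. Let $(u_s(x),F_s(x))$ be the flow line of $\X$ that starts at $(\pi(x),F(x))$. By uniqueness for linear ordinary differential equations, $e=0$ along it.

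We have $\xi_s=\zeta(u_s)$. From $e_0=0$ we get $\<F_s,F_s\>=c+2s$. Differentiating $e_0=0$ and $e_k=0$ along $U$ gives
$$
\<dF_s,\zeta(u_s)\>=0\quad\mbox{and}\quad\<dF_s,\zeta_k(u_s)\>=0.
$$
Thus $\xi_s$ is normal, and $\partial_s\<dF_s,dF_s\>=2\<d\xi_s,dF_s\>=0$.\qed

\noindent\emph{Proof of Theorem \ref{main}:} By Proposition \ref{dichotomy}, if (i) fails then Proposition \ref{family} applies with $c=-1$. Set
$$
\hat f(t,x)=e^tF_{s}(x),\qquad 2s=1-e^{-2t}.
$$
Then $\<\hat f,\hat f\>=-1$ and $\partial_t\hat f=e^tF_s+e^{-t}\xi_s$. Since $\<F_s,\xi_s\>=1$, this is a unit vector orthogonal to the image of $dF_s$. Hence the induced metric is $dt^2+e^{2t}\<\,,\,\>$.\qed

\noindent\emph{Proof of Theorem \ref{conformal}:} If (i) fails, then Proposition \ref{family} applies with $c=0$. The map
$$
\hat F(x,\rho)=(F_{-\rho^2/2}(x),\rho)\in\Les^{2n+p+2}\oplus\R
$$
takes values in the light cone and induces the metric $\<\,,\,\>+d\rho^2$. For small $\rho$ we can write $\hat F=\hat\mu\,\Psi\circ\hat f$ with $\hat\mu>0$. Then $\hat f$ is conformal and $\hat f(x,0)=(f(x),0)$. The last coordinate of $\hat f$ is $\rho/\hat\mu$, which gives the final claim.\qed

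\noindent\emph{Proof of Theorem \ref{low}:} The horospheres are the sets $\{y\in\Hy^{2n+p}:\<y,\xi\>=1\}$ with $\xi$ null. The one given by $\xi(x)$ is the only horosphere with second order contact at $x$. If $r=0$, it contains $f(U)$.

Assume $r\geq1$ and keep the notation of the proof of Proposition \ref{family}. Differentiating $\<dF,\zeta_k\>=0$ and $\<F,\zeta_{kl}\>=0$ yields
\begin{equation}\label{cubic}
\<\a(X,Y),\zeta_k\>=\sum_{l,m}C_{klm}\,du_l(X)\,du_m(Y).
\end{equation}
Thus $\ker d\pi$ lies in the kernel of the $P$-component of $\a$. Since $P$ is normal to $f$, we get $\nu_r\geq2n-r$ with $r\leq p-1$. This proves (a).

Let $r=1$, and let $\Lambda$ be the zero set of $e$. The vectors $\zeta,\zeta',\zeta''$ span a Lorentzian three-space. Hence $\Lambda$ is a bundle over $B$ whose fibers are Euclidean spaces of dimension $2n+p-2$. Here $T=G/C\neq0$, and $\X$ is tangent to $\Lambda$ because
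$$
\X e_0=Te_1,\qquad\X e_1=Te_{11},\qquad\X e_{11}=0.
$$
On $\Lambda$ we have $\<dy,\zeta\>=\<dy,\zeta'\>=0$. So the form $\<dy,dy\>$ is invariant under $\X$ and has $\X$ in its kernel. The fibers and the hypersurface $N=\Lambda\cap\{\<y,y\>=-1\}$ are both transversal to $\X$, and hence the flow lines identify them isometrically. Thus $N$ is flat, $y$ immerses it isometrically into $\Hy^{2n+p}$, and $f$ is the composition of $y$ with $(\pi,F)\colon U\to N$. For $p=3$ this is the second possibility in (b).

It remains to exclude $r=2$ when $p=3$. In this case $\a=\a_P-\<\,,\,\>\xi$, where $\a_P$ is the $P$-component. Define a commutative product on $\R^2$ by $G(A_1\cdot A_2,A_3)=C(A_1,A_2,A_3)$. By \eqref{cubic} and the Gauss equation, the curvature tensor of $M^{2n}$ is the pull-back of
$$
G(A_1\cdot A_4,A_2\cdot A_3)-G(A_1\cdot A_3,A_2\cdot A_4).
$$
This expression is skew in $A_1,A_2$. It vanishes for $A_1=T$, since $T$ is a unit for the product by \eqref{unit}. In dimension two it therefore vanishes identically, and so $U$ is flat.\qed

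\noindent\emph{Proof of Theorem \ref{einstein}:} Suppose that such an immersion exists and that ${\rm Ric}=\kappa\<\,,\,\>$ with $\kappa\neq0$. The products $\Pro_c$ are not Einstein, so we are in the second alternative of Proposition \ref{dichotomy}. For $Z\in D$ and a unitary basis $\{X_j\}$, the Gauss equation and $\<\a,\xi\>=0$ give
$$
{\rm Ric}(Z,\bar Z)=-\sum_j\<\a(Z,X_j),\overline{\a(Z,X_j)}\>\leq0.
$$
Hence $\kappa<0$.

Fix $x\in M_0$ and a formal curve $z(\tau)$ with $z(0)=0$, $z'(0)\neq0$ and $\varphi(z(\tau),0)=0$. If $\theta$ is a second variable, then $(z,w,a,b)=(z(\tau),\bar z(\theta),0,0)$ solves \eqref{system}. By Lemma \ref{parallelogram},
$$
g_{i\bar j}(z(\tau),\bar z(\theta))=\<v_i(\tau),\bar v_j(\theta)\>,\quad\mbox{where }v_i(\tau)=F_i(z(\tau),0).
$$
Thus the determinant $\Delta(\tau,\theta)$ of this matrix is a finite sum of products of a series in $\tau$ and a series in $\theta$.

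The $v_i$ are orthogonal to $\xi(z(\tau),0)=\xi(x)$, and on $\xi(x)^\perp$ the inner product is a sum of squares of real linear forms. Hence
$$
\sum_{i,j}g_{i\bar j}(z(\tau),\bar z(\theta))\,z_i'(\tau)\,\bar z_j'(\theta)=\sum_lA_l'(\tau)\bar A_l'(\theta)
$$
for finitely many series $A_l$ with $A_l(0)=0$ and, say, $A_1'(0)\neq0$. Integrating the Einstein equation $\partial_i\partial_{\bar j}\log\det g=-\kappa g_{i\bar j}$ gives
$$
\frac{\Delta(\tau,\theta)\Delta(0,0)}{\Delta(\tau,0)\Delta(0,\theta)}=\exp\Big(-\kappa\sum_lA_l(\tau)\bar A_l(\theta)\Big).
$$
We finish with a rank argument in the spirit of \cite{Um}. The matrix of Taylor coefficients of the left side has finite rank. The right side is a sum with positive coefficients of the products $A^I(\tau)\bar A^I(\theta)$ over all multi-indices $I$, and $A_1^k$ has order exactly $k$. Hence every leading principal block of its coefficient matrix is positive definite, a contradiction.\qed

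\begin{remarks}\label{remarks}{\em
$(1)$ A product of $n$ equal round two-spheres is Einstein and lies in a round $\Sf^{3n-1}$, and hence in a geodesic sphere of $\Hy^{3n}$. So both bounds in Theorem \ref{einstein} are sharp. This example also shows that Theorem \ref{main} fails for $p=n$. Indeed, in case (ii) the vector $\xi=\hat f_*\partial_t-f$ is null and normal with $\<\a,\xi\>=0$, whereas in the example every nonzero normal vector with vanishing shape operator is timelike.\vspace{1ex}

\noindent$(2)$ The proof of Theorem \ref{einstein} also applies to real Kaehler submanifolds of codimension $p\leq n-1$. Take $\xi=0$ and let $D$ be the kernel of $\gamma$, which is nonzero by Proposition 7 of \cite{CCD1}. The identities $[Y,Z]F_{\bar j}=0$ and $Z(F_{i\bar j})=[Z,\partial_i]F_{\bar j}$ replace Lemma \ref{involutive}. Thus a real Kaehler submanifold that is Einstein with nonzero scalar curvature has $p\geq n$. For positive scalar curvature this was known from \cite{FHZ}.
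}\end{remarks}

\section{Counterexamples}

We now show that the warped product in Theorem \ref{main} cannot be replaced by a flat manifold containing $M^{2n}$, and that the bound $r\leq p-1$ is attained.

Let $4\leq p\leq n-1$, and set $m=p-4$ and $k=2n-2-m$. Identify $\R^m$ with the hyperplane $\theta_0+\cdots+\theta_m=0$ of $\R^{m+1}$, and define $\chi\colon\Sf^2\times\R^m\to\C^{m+3}$ by
$$
\chi(v,\theta)=\frac{1}{\sqrt{m+1}}\,(e^{i\theta_0}v,e^{i\theta_1},\ldots,e^{i\theta_m}),\qquad v\in\Sf^2\subset\R^3.
$$
For the real inner product, $|\chi|=1$ and $\<d\chi,i\chi\>=0$. Taking the exterior derivative of the latter identity gives $\<i\,d\chi(X),d\chi(Y)\>=0$. The metric induced by $\chi$ is the product of a round metric and a flat one.

Let $\Les^{2n+p+1}=\R^k\oplus\C^{m+3}\oplus\R$, with the last factor timelike. On $M^{2n}=\Sf^2\times\R^m\times\R^k$ define
$$
f(v,\theta,y)=(y,e^{i\rho}\chi,\rho),\qquad\rho=\sqrt{2+|y|^2}.
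$$
Then $\<f,f\>=-1$ and $\<df,df\>=|d\chi|^2+|dy|^2$. Thus $f$ is an isometric immersion into $\Hy^{2n+p}$ of the complete Kaehler product of a round two-sphere with $\C^{n-1}$.

\begin{proposition}
No restriction of $f$ to a nonempty open set is a composition $h\circ f_0$ of isometric immersions $f_0\colon U\to O$ and $h\colon O\to\Hy^{2n+p}$, where $O\subset\R^{2n+l}$ is open.
\end{proposition}

\proof The vector field
$$
\xi=-\rho^{-1}(0,ie^{i\rho}\chi,1)
$$
is null and satisfies $\<\xi,f\>=1$. The identities for $\chi$ give $\<\xi,df\>=0$ and $\<d\xi(X),df(Y)\>=0$. So $\xi$ is the vector field of Proposition \ref{dichotomy}. Since
$$
\<d\xi,d\xi\>=\rho^{-2}(|d\chi|^2+d\rho^2),
$$
its rank is $m+3=p-1$ wherever $y\neq0$.

Suppose that $f|_U=h\circ f_0$. Then $l\geq1$, because $M^{2n}$ has no flat points. The second fundamental form of $h$ in $\Les^{2n+p+1}$ is flat and takes values in a Lorentzian space of dimension $p-l+1<2n+l$. Apply Lemma \ref{algebra} to its complexification. At each point we obtain a null vector normal to $h$, with vanishing shape operator and with inner product $1$ with $h$. By uniqueness, along $f_0$ this vector is $\xi$.

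Therefore $d\xi$ takes values normal to $h$ and orthogonal to $\xi$ and $h$. Its rank is thus at most $p-l-1<p-1$ on all of $U$, a contradiction.\qed

\end{document}
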